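\documentclass[11pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{mathtools,amssymb,enumitem}
\usepackage[colorlinks,citecolor=green,linkcolor=red]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\sfd}{{\sf d}}
\newcommand{\mm}{\mathfrak m}
\newcommand{\eps}{\varepsilon}
\newcommand{\avr}{{\sf AVR}}
\newcommand{\Vol}{{\rm Vol}_g}
\renewcommand{\d}{{\rm d}}

\title[Almost extremizers for the sharp $p$-Sobolev inequality]{A direct proof of the stability of the sharp $p$-Sobolev inequality on Riemannian manifolds with nonnegative curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nobili and Violo proved that, on a manifold with nonnegative Ricci curvature and Euclidean volume growth, almost extremal functions for the sharp $p$-Sobolev inequality are close to Euclidean bubbles in gradient norm. We give a short proof that takes place entirely on smooth manifolds. After a change of variable, an almost extremal function almost solves the eikonal equation. Integration along geodesics then places a bubble almost below it, and volume comparison leaves no room between the two. We also recover their refinement for nonnegative sectional curvature. No limit spaces and no rigidity theorem for Sobolev extremizers on curved spaces are used.
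\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}
This note concerns complete, connected Riemannian manifolds $(M,g)$ without boundary, of dimension $d\ge2$, such that
\begin{equation}\label{eq:setting}
{\sf Ric}_g\ge0,\qquad \avr(M)\coloneqq\lim_{R\to\infty}\frac{\Vol(B_R(x))}{\omega_dR^d}>0 .
\end{equation}
Here $\omega_d$ is the volume of the unit ball of $\R^d$. By the Bishop--Gromov theorem, the limit does not depend on $x$ and is at most $1$. Fix $p\in(1,d)$, and set $p^*\coloneqq pd/(d-p)$ and $\dot W^{1,p}(M)\coloneqq\{u\in L^{p^*}(M):|\nabla u|\in L^p(M)\}$. Balogh and Krist\'aly \cite[Theorem 1.2]{BK} obtained under \eqref{eq:setting} the sharp inequality
\begin{equation}\label{eq:sob intro}
\|u\|_{L^{p^*}(M)}\le\avr(M)^{-\frac1d}S_{d,p}\|\nabla u\|_{L^p(M)},\qquad\forall u\in\dot W^{1,p}(M),
\end{equation}
where $S_{d,p}$ is the optimal constant in $\R^d$ \cite{Aubin,Talenti}. In $\R^d$, equality holds exactly for the \emph{Euclidean bubbles}
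\[
u_{a,b,z}\coloneqq a\Big(1+b\,\sfd(\cdot,z)^{\frac p{p-1}}\Big)^{-\frac{d-p}p},\qquad a\in\R,\ b>0,\ z\in M,
\]
where $\sfd$ is the Riemannian distance. On any other manifold there are no nonzero extremizers \cite{NVpolya}. Nevertheless, bubbles still describe all almost extremal functions. This was shown by Nobili and Violo, first for $p=2$ in \cite{NV24} and then for every $p$ in \cite{NV25}.

\medskip
\noindent\textbf{Main results}. Our purpose is to give short proofs of the two main theorems of \cite{NV25}. The first one is the following.

\begin{theorem}[{\cite[Theorem 1.1]{NV25}}]\label{thm:ricci}
Given $\eps>0$, $V\in(0,1)$, $d\ge2$ and $p\in(1,d)$, there is $\delta=\delta(\eps,p,d,V)>0$ with the following property. If $(M,g)$ is $d$-dimensional with ${\sf Ric}_g\ge0$ and $\avr(M)\in(V,1]$, and if $0\ne u\in\dot W^{1,p}(M)$ satisfies
\begin{equation}\label{eq:almost}
\frac{\|u\|_{L^{p^*}(M)}}{\|\nabla u\|_{L^p(M)}}>\avr(M)^{-\frac1d}S_{d,p}-\delta,
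\end{equation}
then for some $a\in\R$, $b>0$ and $z_0\in M$ we have
\begin{equation}\label{eq:close}
\|\nabla(u-u_{a,b,z_0})\|_{L^p(M)}\le\eps\|\nabla u\|_{L^p(M)} .
\end{equation}
\end{theorem}

The proof in \cite{NV25} passes to a nonsmooth limit of rescaled manifolds. It requires Mosco-convergence of the $p$-Cheeger energies, concentration compactness on varying $\sf RCD$ spaces, and the classification of extremizers on such spaces from \cite{NVpolya}. We use none of these. Normalize the measure as $\mm\coloneqq\Vol/\avr(M)$ and let $U$ be the profile of the standard bubble. After rescaling and a reduction to $u\ge0$, the argument consists of three observations.
\begin{enumerate}[label=\alph*)]
\item Write $u=U\circ\rho$. By symmetrization $\mm(\{\rho<r\})$ is close to $\omega_dr^d$. The isoperimetric inequality then forces $|\nabla\rho|$ to be close to $1$ in an integral sense.
\item Integrating along the geodesics from a well chosen point $z$ where $\rho$ is small, we get $\rho\le\sfd(\cdot,z)$, that is $u\ge U(\sfd(\cdot,z))$, up to a small error.
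\item By Bishop--Gromov, the $L^{p^*}$-norm of $U(\sfd(\cdot,z))$ is at least the Euclidean one, which is almost that of $u$. So the inequality in b) is almost an equality. The Sobolev inequality and uniform convexity carry this over to the gradients.
\end{enumerate}
Only a one-sided bound is needed in b), because c) supplies the other side. The only functions for which we extract a limit are monotone functions of one variable.

The ingredients have clear precedents. Reducing stability to the radial case by symmetrization is the approach of \cite{CFMP}. Fathi and Violo \cite{FV} recently used it under positive curvature to control the distribution of an almost extremal function. In the equality case of the P\'olya--Szeg\H{o} inequality, it is well known that $|\nabla u|$ is a function of $u$ and that this leads to radiality, see \cite{BZ,FeVo} in $\R^d$ and \cite{MS,NVpolya} under Ricci bounds. A quantitative Euclidean version is in \cite{CEFT}. The estimate behind b) is a form of the segment inequality of Cheeger and Colding \cite{CC}. Our contribution is to combine these ideas so that the center of the bubble is found on $M$ itself, without knowing the shape of almost isoperimetric sets.

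\medskip
In the second theorem the curvature assumption is stronger, and one can also locate the scale and the center of the bubble.

\begin{theorem}[{\cite[Theorem 1.2]{NV25}}]\label{thm:sect}
Let $(M,g)$ be $d$-dimensional with ${\sf Sect}_g\ge0$ and $\avr(M)\in(0,1)$, and let $p\in(1,d)$. Write $M=\R^k\times N$, where $0\le k<d$ and $N$ does not split off a line, and fix $y_0\in N$. For every $\eps>0$ there is $\delta=\delta(M,p,y_0,\eps)>0$ such that, if $0\neq u\in\dot W^{1,p}(M)$ satisfies \eqref{eq:almost}, then \eqref{eq:close} holds for a bubble with
\[
b<\eps,\qquad \sup_M|u_{a,b,z_0}|\le\eps\|u\|_{L^{p^*}(M)},\qquad z_0\in\R^k\times\{y_0\}.
\]
\end{theorem}

In \cite{NV25} this is derived from the results of \cite{ABFP} on asymptotic cones. We replace them with a direct argument on rays, Lemma \ref{lem:rays}. We point out that \cite{NV25} also contains extensions of both theorems to nonsmooth spaces, which we do not treat here.

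\section{Preliminaries}
We write $S\coloneqq S_{d,p}$, we denote by $t^\pm$ the positive and negative parts of $t$, and we set
\[
\sigma\coloneqq d\omega_dr^{d-1}\d r\quad\text{on }(0,\infty),\qquad U(r)\coloneqq\big(1+r^{\frac p{p-1}}\big)^{-\frac{d-p}p}.
\]
The function $U$ is a Lipschitz decreasing bijection from $[0,\infty)$ to $(0,1]$, and it is smooth with $U'<0$ on $(0,\infty)$. Since $U(|\cdot|)$ is extremal in $\R^d$, the constants
\[
A\coloneqq\|U\|_{L^{p^*}(\sigma)},\qquad E\coloneqq\int_0^\infty|U'|^p\,\d\sigma
\]
are related by $A^p=S^pE$.

For $M$ as in \eqref{eq:setting} we put $\theta\coloneqq\avr(M)$ and $\mm\coloneqq\theta^{-1}\Vol$. The symbol $\|\cdot\|_s$ stands for the norm of $L^s(\mm)$, and we abbreviate $\sfd_z\coloneqq\sfd(\cdot,z)$.

\subsection{Volume comparison and the segment inequality}\label{sec:volume}
Let $\mathbb S_z$ be the unit sphere of $T_zM$. For $e\in\mathbb S_z$, let $\gamma_e$ be the geodesic with initial velocity $e$. In polar coordinates around $z$ we have
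\[
\int F\,\d\Vol=\int_{\mathbb S_z}\int_0^\infty F(\gamma_e(r))J(r,e)r^{d-1}\,\d r\,\d e,\qquad\forall F\ge0\text{ Borel},
\]
where $J(r,e)$ is set equal to zero from the cut point of $\gamma_e$ onwards. The Bishop--Gromov theorem says that $r\mapsto J(r,e)$ is nonincreasing with values in $[0,1]$, see e.g.\ \cite[Chapter III]{Chavel}. Let $\Theta_z(r)$ be the mean of $\theta^{-1}J(r,\cdot)$ over $\mathbb S_z$. It is nonincreasing, and it tends to $1$ at infinity by the definition of $\theta$. Hence, for all Borel $\varphi\ge0$,
\begin{equation}\label{eq:BG}
\int\varphi(\sfd_z)\,\d\mm=\int_0^\infty\varphi\,\Theta_z\,\d\sigma,\qquad 1\le\Theta_z\le\theta^{-1}.
\end{equation}
In particular, $\mathcal V_z(r)\coloneqq\mm(B_r(z))/(\omega_dr^d)$ is nonincreasing, from $\theta^{-1}$ at $r=0$ to $1$ at infinity.

The next lemma is a variant of \cite[Theorem 2.11]{CC}. We prove it by averaging over the geodesic flow, as in \cite{Colding}.

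\begin{lemma}\label{lem:segment}
For every Lipschitz function $f\colon M\to\R$ and every $R>0$,
\[
\int_M\int_{B_R(x)}\big(f(y)-f(x)-\sfd(x,y)\big)^+\,\d\mm(y)\,\d\mm(x)\le\frac{\omega_dR^{d+1}}{\theta}\int_M(|\nabla f|-1)^+\,\d\mm .
\]
\end{lemma}
\begin{proof}
Set $h\coloneqq(|\nabla f|-1)^+$ where $f$ is differentiable, and $h\coloneqq+\infty$ on the remaining null set. For $e\in\mathbb S_x$ and $r<R$ we have $f(\gamma_e(r))-f(x)-r\le\int_0^Rh(\gamma_e(s))\,\d s$. Since $J\le1$, and $r=\sfd(x,\gamma_e(r))$ whenever $J(r,e)>0$, we obtain
\[
\int_{B_R(x)}\big(f-f(x)-\sfd_x\big)^+\,\d\Vol\le\frac{R^d}d\int_0^R\int_{\mathbb S_x}h(\gamma_e(s))\,\d e\,\d s .
\]
The geodesic flow preserves the Liouville measure, so $\int_M\int_{\mathbb S_x}h(\gamma_e(s))\,\d e\,\d\Vol(x)=d\omega_d\int h\,\d\Vol$ for every $s$. It remains to integrate in $x$ and to divide by $\theta^2$.
\end{proof}

\subsection{Isoperimetry and rearrangement}
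We use the following three inequalities, written in terms of $\mm$. Their equality cases on $M$ play no role.
\begin{enumerate}[label=\roman*)]
\item \emph{Isoperimetric inequality} (\cite{Brendle}, \cite[Theorem 1.1]{BK}). For every bounded smooth open set $\Omega\subset M$,
\begin{equation}\label{eq:iso}
\theta^{-1}\mathcal H^{d-1}(\partial\Omega)\ge d\omega_d^{1/d}\,\mm(\Omega)^{1-1/d}.
\end{equation}
\item \emph{P\'olya--Szeg\H{o} inequality} (\cite[Proposition 3.1]{BK}). For $0\le u\in C_c^\infty(M)$, let $u^*\ge0$ be the radial nonincreasing function on $\R^d$ with $|\{u^*>t\}|=\mm(\{u>t\})$ for all $t>0$. Then $u^*\in W^{1,p}(\R^d)$ and
\begin{equation}\label{eq:PS}
\|\nabla u^*\|_{L^p(\R^d)}\le\|\nabla u\|_p .
\end{equation}
\item \emph{Sobolev inequality}. Inequality \eqref{eq:sob intro} becomes
\begin{equation}\label{eq:sob}
Q(u)\coloneqq\frac{\|u\|_{p^*}}{\|\nabla u\|_p}=\theta^{\frac1d}\frac{\|u\|_{L^{p^*}(M)}}{\|\nabla u\|_{L^p(M)}}\le S,\qquad\forall\,0\ne u\in\dot W^{1,p}(M).
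\end{equation}
\end{enumerate}
Recall also that every nonnegative $u\in\dot W^{1,p}(M)$ is a limit in gradient norm of nonnegative functions in $C_c^\infty(M)$. Indeed, for $\chi_R\coloneqq\min\{1,(2-\sfd_z/R)^+\}$, the H\"older inequality and $J\le1$ give $\|u\nabla\chi_R\|_{L^p(M)}\le2\omega_d^{1/d}\|u\|_{L^{p^*}(M\setminus B_R(z))}\to0$, and $\chi_Ru$ can then be mollified.

\subsection{Radial extremizing sequences}
The following Euclidean fact is a special case of a theorem of Lions \cite{Lions}. For monotone functions it has a short proof along the lines of Lieb \cite{Lieb}, which we include.

\begin{lemma}\label{lem:radial}
Let $0\ne v_n\in W^{1,p}(\R^d)$ be nonnegative, radial and nonincreasing, with $\|v_n\|_{p^*}/\|\nabla v_n\|_p\to S$. Then, along a subsequence, there are $c_n,\lambda_n>0$ such that $c_nv_n(\lambda_n\,\cdot)\to U(|\cdot|)$ in $L^{p^*}(\R^d)$.
\end{lemma}
\begin{proof}
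Normalize $\|v_n\|_{p^*}=1$ and put $\kappa\coloneqq d/p^*=(d-p)/p$. Monotonicity gives $v_n(x)\le\omega_d^{-1/p^*}|x|^{-\kappa}$. On the other hand, $\kappa(p^*-p)=p$, so by Hardy's inequality
\[
1\le\big(\sup|x|^\kappa v_n\big)^{p^*-p}\int\frac{v_n^p}{|x|^p}\,\d x\le\big(\sup|x|^\kappa v_n\big)^{p^*-p}\kappa^{-p}\|\nabla v_n\|_p^p .
\]
After dilations $v_n\mapsto\lambda^\kappa v_n(\lambda\,\cdot)$, which preserve both norms, we can thus assume that $v_n\ge c>0$ on the unit ball, with $c$ independent of $n$. By Helly's theorem, a subsequence converges a.e.\ to a radial nonincreasing function $v$, and $s\coloneqq\|v\|_{p^*}^{p^*}\in(0,1]$. By the Brezis--Lieb lemma \cite{BL}, $\|v_n-v\|_{p^*}^{p^*}\to1-s$.

Let $T_j(t)\coloneqq\min\{(t-1/j)^+,j\}$. At almost every point, one of the gradients of $T_j(v_n)$ and $v_n-T_j(v_n)$ vanishes. The Sobolev inequality therefore yields
\[
\|T_j(v_n)\|_{p^*}^p+\|v_n-T_j(v_n)\|_{p^*}^p\le S^p\|\nabla v_n\|_p^p\to1 .
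\]
For fixed $j$, the functions $T_j(v_n)$ are uniformly bounded and supported in a fixed ball, so they converge to $T_j(v)$ in $L^{p^*}$. Moreover $T_j(v)\to v$ in $L^{p^*}$. Letting $n\to\infty$ and then $j\to\infty$, we find $s^{p/p^*}+(1-s)^{p/p^*}\le1$. As $p<p^*$ and $s>0$, this forces $s=1$. So $v_n\to v$ in $L^{p^*}$, and $S\|\nabla v\|_p\le1$ by lower semicontinuity. Thus $v$ is a radial extremizer in $\R^d$, and these are the multiples of the dilates of $U(|\cdot|)$ \cite{Bliss,Aubin,Talenti}.
\end{proof}

\section{The shape of extremizing sequences}
Both main results will follow from the next statement.

\begin{theorem}\label{thm:sequence}
Let $(M_n,g_n)$ be $d$-dimensional manifolds with ${\sf Ric}_{g_n}\ge0$ and $\avr(M_n)\ge V>0$, and let $0\ne u_n\in\dot W^{1,p}(M_n)$ satisfy $Q(u_n)\to S$. Then, along a subsequence, there are $a_n\in\R$, $\lambda_n>0$ and $z_n\in M_n$ such that:
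\begin{itemize}
\item[\rm i)] $\|\nabla\big(u_n-a_nU(\sfd_{z_n}/\lambda_n)\big)\|_p/\|\nabla u_n\|_p\to0$;
\item[\rm ii)] $\mathcal V_{z_n}(r\lambda_n)\to1$ for every $r>0$;
\item[\rm iii)] conclusion {\rm i)} also holds for any points $z_n'\in M_n$ with $\sfd(z_n,z_n')/\lambda_n\to0$ in place of $z_n$.
\end{itemize}
\end{theorem}

\begin{proof}
We denote by $\mm_n$ the normalized measure of $M_n$.

\medskip
\noindent\textsc{Step 1: normalization}. We can assume that $\|u_n\|_{p^*}=1$ and, changing sign if needed, that $s_n\coloneqq\|u_n^-\|_{p^*}^{p^*}\le1/2$. By \eqref{eq:sob},
\[
s_n^{p/p^*}+(1-s_n)^{p/p^*}\le S^p\|\nabla u_n^-\|_p^p+S^p\|\nabla u_n^+\|_p^p=S^p\|\nabla u_n\|_p^p\to1 .
\]
Hence $s_n\to0$. Since $S^p\|\nabla u_n^+\|_p^p\ge(1-s_n)^{p/p^*}$, also $\|\nabla u_n^-\|_p\to0$. A perturbation tending to zero in gradient norm affects neither the hypothesis nor the conclusions, so we can assume that $0\le u_n\in C_c^\infty(M_n)$.

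By \eqref{eq:PS}, Lemma \ref{lem:radial} applies to $u_n^*$ and provides a subsequence and numbers $c_n,\lambda_n$. Replace $g_n$ by $\lambda_n^{-2}g_n$ and $u_n$ by $c_nu_n$. This preserves $\avr(M_n)$ and $Q(u_n)$, and it turns $u_n^*$ into $c_nu_n^*(\lambda_n\,\cdot)$. So now $u_n^*\to U(|\cdot|)$ in $L^{p^*}(\R^d)$, whence
\begin{equation}\label{eq:normalized}
\|u_n\|_{p^*}\to A,\qquad\|\nabla u_n\|_p^p\to E,\qquad\mm_n(\{u_n>U(r)\})\to\omega_dr^d\quad\forall r>0 .
\end{equation}
It suffices to prove the theorem in this situation, with $a_n=\lambda_n=1$.

\medskip
\noindent\textsc{Step 2: an approximate eikonal equation}. Define $\rho_n\coloneqq U^{-1}(\min\{u_n,1\})$, with $U^{-1}(0)\coloneqq\infty$. Then $\{\rho_n<r\}=\{u_n>U(r)\}$, so that
\begin{equation}\label{eq:distribution}
\mm_n(\{\rho_n<r\})\to\omega_dr^d,\qquad\forall r>0 .
\end{equation}
Fix $0<\alpha<\beta<\infty$. On the open set $\Omega_n\coloneqq\{\alpha<\rho_n<\beta\}$ the function $\rho_n$ is smooth. We claim that
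\begin{equation}\label{eq:eikonal}
\int_{\Omega_n}(|\nabla\rho_n|-1)^+\,\d\mm_n\to0 .
\end{equation}
Put $W\coloneqq|U'|^p$. From \eqref{eq:distribution} we get
\[
\lim_{n\to\infty}\int_{\Omega_n}W(\rho_n)\,\d\mm_n=\int_\alpha^\beta W\,\d\sigma .
\]
By Sard's theorem, for a.e.\ $r$ the set $\{\rho_n<r\}$ is bounded with smooth boundary $\{\rho_n=r\}$. The coarea formula, \eqref{eq:iso} and \eqref{eq:distribution} then give
\[
\int_{\Omega_n}W(\rho_n)|\nabla\rho_n|\,\d\mm_n\ge\int_\alpha^\beta W(r)\,d\omega_d^{1/d}\,\mm_n(\{\rho_n<r\})^{1-1/d}\,\d r\longrightarrow\int_\alpha^\beta W\,\d\sigma .
\]
Finally, $W(\rho_n)|\nabla\rho_n|^p=|\nabla u_n|^p$ on $\Omega_n$, and $\|\nabla u_n\|_p^p\to E$. We combine these three facts by means of the convex function $\psi(t)\coloneqq t^p-pt+p-1$, which is positive on $[0,\infty)$ except for $\psi(1)=0$. The result is
\[
\limsup_{n\to\infty}\int_{\Omega_n}W(\rho_n)\,\psi(|\nabla\rho_n|)\,\d\mm_n\le E-\int_\alpha^\beta W\,\d\sigma .
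\]
As the interval $(\alpha,\beta)$ grows to $(0,\infty)$, the left-hand side does not decrease, while the right-hand side tends to $0$. So the left-hand side is zero for every $\alpha,\beta$. Since $W$ has a positive minimum on $[\alpha,\beta]$, it follows that $\int_{\Omega_n}\psi(|\nabla\rho_n|)\,\d\mm_n\to0$. By convexity,
\[
(t-1)^+\le\eta+\frac{\eta}{\psi(1+\eta)}\,\psi(t),\qquad\forall t\ge0,\ \eta>0 .
\]
As $\mm_n(\Omega_n)$ is bounded and $\eta$ is arbitrary, \eqref{eq:eikonal} follows.

\medskip
\noindent\textsc{Step 3: a bubble almost below $u_n$}. We show that there are $z_n\in M_n$ with
\begin{equation}\label{eq:below}
\big\|(U(\sfd_{z_n})-u_n)^+\big\|_{p^*}\to0 .
\end{equation}
Fix $R>0$ and $0<\alpha<\beta<\infty$, and set $f_n\coloneqq\min\{\max\{\rho_n,\alpha\},\beta\}$. This is a Lipschitz function of $u_n$. It coincides with $\rho_n$ on $\Omega_n$, and its gradient vanishes a.e.\ outside $\Omega_n$. By \eqref{eq:eikonal} and $\avr(M_n)\ge V$, the double integral in Lemma \ref{lem:segment} for $f=f_n$ tends to zero. On the set $\{\rho_n<\alpha\}$, whose measure tends to $\omega_d\alpha^d>0$, we have $f_n=\alpha$. Hence for large $n$ we can pick points $x_n$ in this set such that
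\[
\int_{B_R(x_n)}(f_n-\alpha-\sfd_{x_n})^+\,\d\mm_n\to0 .
\]
Let $L$ be the Lipschitz constant of $U$. Since $U$ is decreasing and $U(f_n)\le u_n+U(\beta)$, we have
\[
(U(\sfd_{x_n})-u_n)^+\le U(\beta)+L(f_n-\sfd_{x_n})^+\le U(\beta)+L\alpha+L(f_n-\alpha-\sfd_{x_n})^+ .
\]
The left-hand side is at most $U(\sfd_{x_n})\le1$, so the same bound holds for its $p^*$-th power. We use this bound in $B_R(x_n)$, and the bound $U(\sfd_{x_n})^{p^*}$ outside. By \eqref{eq:BG} we arrive at
\[
\limsup_{n\to\infty}\inf_{z\in M_n}\big\|(U(\sfd_z)-u_n)^+\big\|_{p^*}^{p^*}\le\frac1V\Big(\omega_dR^d\big(U(\beta)+L\alpha\big)+\int_R^\infty U^{p^*}\,\d\sigma\Big).
\]
The left-hand side does not depend on $\alpha,\beta,R$. Letting first $\alpha\to0$ and $\beta\to\infty$, and then $R\to\infty$, we obtain \eqref{eq:below}.

\medskip
\noindent\textsc{Step 4: conclusion}. Let $z_n$ be any points satisfying \eqref{eq:below}, and set $U_n\coloneqq U(\sfd_{z_n})$ and $w_n\coloneqq\min\{u_n,U_n\}$. By \eqref{eq:BG}, \eqref{eq:below} and \eqref{eq:normalized},
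\[
A\le\|U_n\|_{p^*}\le\|w_n\|_{p^*}+o(1)\le\|u_n\|_{p^*}+o(1)=A+o(1).
\]
So both $\|U_n\|_{p^*}$ and $\|w_n\|_{p^*}$ tend to $A$. As $\Theta_{z_n}-1$ is nonnegative and nonincreasing, for every $r>0$ we get
\[
(\Theta_{z_n}(r)-1)\int_0^rU^{p^*}\,\d\sigma\le\int_0^\infty(\Theta_{z_n}-1)U^{p^*}\,\d\sigma=\|U_n\|_{p^*}^{p^*}-A^{p^*}\to0 .
\]
Thus $\Theta_{z_n}\to1$ pointwise. Since $\Theta_{z_n}\le1/V$, dominated convergence gives ii), and also
\[
\|\nabla U_n\|_p^p=\int_0^\infty|U'|^p\,\Theta_{z_n}\,\d\sigma\to E .
\]
Next we apply the Sobolev inequality to the midpoint $(u_n+U_n)/2\ge w_n\ge0$:
\[
\Big\|\frac{\nabla u_n+\nabla U_n}2\Big\|_p^p\ge S^{-p}\|w_n\|_{p^*}^p\to E .
\]
By strict convexity, homogeneity and compactness, for each $\eta>0$ there is $C_\eta=C(\eta,p,d)$ such that
\[
|\xi-\zeta|^p\le\eta\big(|\xi|^p+|\zeta|^p\big)+C_\eta\Big(\frac{|\xi|^p+|\zeta|^p}2-\Big|\frac{\xi+\zeta}2\Big|^p\Big),\qquad\forall\xi,\zeta\in\R^d .
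\]
Taking $\xi=\nabla u_n$, $\zeta=\nabla U_n$ and integrating, we find $\limsup_n\|\nabla(u_n-U_n)\|_p^p\le2\eta E$ for all $\eta>0$. This is i).

For iii), suppose that $t_n\coloneqq\sfd(z_n,z_n')\to0$. Then $U(\sfd_{z_n'})\le U((\sfd_{z_n}-t_n)^+)$, so by \eqref{eq:BG} and dominated convergence
\[
\big\|(U(\sfd_{z_n'})-U_n)^+\big\|_{p^*}^{p^*}\le\frac1V\int_0^\infty\big|U((r-t_n)^+)-U(r)\big|^{p^*}\,\d\sigma(r)\to0 .
\]
Hence the points $z_n'$ satisfy \eqref{eq:below} too, and the argument above applies to them.
\end{proof}

\section{Proof of the main results}
\subsection{Nonnegative Ricci curvature}
Note that $aU(\sfd_z/\lambda)=u_{a,b,z}$ with $b=\lambda^{-p/(p-1)}$, and that \eqref{eq:close} is unchanged if $\Vol$ is replaced by $\mm$.

\begin{proof}[Proof of Theorem \ref{thm:ricci}]
If the statement fails for some $\eps,V,d,p$, then for each $n$ there is a counterexample $(M_n,g_n,u_n)$ with $\delta=1/n$. Since $\avr(M_n)\le1$, from \eqref{eq:almost} and \eqref{eq:sob} we get $S-1/n<Q(u_n)\le S$. By i) in Theorem \ref{thm:sequence}, infinitely many $u_n$ satisfy \eqref{eq:close} for some bubble, a contradiction.
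\end{proof}

\subsection{Nonnegative sectional curvature}
Here we only need to understand where, and at which scales, conclusion ii) of Theorem \ref{thm:sequence} can hold. The next lemma takes the place of \cite[Lemma 4.2 and Theorem 4.6]{ABFP}. Its last step is the standard construction of a line by Toponogov's theorem.

\begin{lemma}\label{lem:rays}
Let $M=\R^k\times N$ and $y_0$ be as in Theorem \ref{thm:sect}. Suppose that $z_n\in M$ and $\lambda_n>0$ satisfy $\mathcal V_{z_n}(r\lambda_n)\to1$ for every $r>0$, and set $R_n\coloneqq{\rm dist}(z_n,\R^k\times\{y_0\})$. Then $(1+R_n)/\lambda_n\to0$.
\end{lemma}
\begin{proof}
Up to translations in $\R^k$ we can assume that $z_n\in\{0\}\times N$, so that $R_n=\sfd(z_n,\bar x)$ for $\bar x\coloneqq(0,y_0)$. Suppose that the conclusion fails. By the monotonicity of $\mathcal V_{z_n}$, along a subsequence we then have
\begin{equation}\label{eq:conical}
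\mathcal V_{z_n}(r(1+R_n))\to1,\qquad\forall r>0 .
\end{equation}
If $R_n$ has a bounded subsequence, then $z_n$ has a limit point $z$, and $\mathcal V_z\equiv1$ by \eqref{eq:conical}. This is impossible because $\mathcal V_z(0^+)=\theta^{-1}>1$. So $R_n\to\infty$, and $\mathcal V_{z_n}(2R_n)\to1$.

Let $K_n$ be the union of the rays issuing from $z_n$, which is a closed set. In polar coordinates around $z_n$, the limit $J(\infty,e)\coloneqq\lim_{r\to\infty}J(r,e)$ has mean $\theta$ and vanishes unless $\gamma_e$ is a ray. As $J(r,e)\ge J(\infty,e)$, we get $\mm(K_n\cap B_r(z_n))\ge\omega_dr^d$ for all $r>0$. Now let $\ell_n\coloneqq{\rm dist}(\bar x,K_n)\le R_n$. The ball $B_{\ell_n}(\bar x)$ is contained in $B_{2R_n}(z_n)\setminus K_n$, and therefore
\[
\omega_d\ell_n^d\le\mm(B_{\ell_n}(\bar x))\le\big(\mathcal V_{z_n}(2R_n)-1\big)\,\omega_d(2R_n)^d .
\]
Thus $\ell_n/R_n\to0$. Choose a ray from $z_n$ passing at distance $\ell_n$ from $\bar x$, and let $x_n$ be its point at distance $2R_n$ from $z_n$. The triangle inequality gives $R_n\le\sfd(\bar x,x_n)\le R_n+2\ell_n$. Consequently, the Euclidean comparison angle at $\bar x$ of the triple $z_n,\bar x,x_n$ tends to $\pi$.

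Let $\gamma_n$ and $\tau_n$ be unit speed minimizing geodesics from $\bar x$ to $z_n$ and to $x_n$. By Toponogov's theorem, the comparison angle at $\bar x$ of $\gamma_n(s),\bar x,\tau_n(t)$ is nonincreasing in $s$ and in $t$ (see e.g.\ \cite{BBI}). Hence $\sfd(\gamma_n(s),\tau_n(s))\to2s$ for every $s>0$. Along a subsequence, $\gamma_n$ and $\tau_n$ thus converge to the two halves of a line through $\bar x$. The curves $\gamma_n$ lie in the totally geodesic submanifold $\{0\}\times N$, so the whole line does. By the splitting theorem \cite{CG}, $N$ splits off a line, against the assumption.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sect}]
If the statement fails for some $\eps>0$, there are $u_n\in\dot W^{1,p}(M)$ with $Q(u_n)\to S$, none of which satisfies the conclusion. Pass to the subsequence and take $a_n,\lambda_n,z_n$ given by Theorem \ref{thm:sequence} with $M_n=M$. By ii) and Lemma \ref{lem:rays}, we have $\lambda_n\to\infty$, and there are $z_n'\in\R^k\times\{y_0\}$ with $\sfd(z_n,z_n')/\lambda_n\to0$. Set $b_n\coloneqq\lambda_n^{-p/(p-1)}\to0$ and $v_n\coloneqq u_{a_n,b_n,z_n'}$. By iii),
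\[
\|\nabla(u_n-v_n)\|_p/\|\nabla u_n\|_p\to0 .
\]
Together with \eqref{eq:sob} and $Q(u_n)\to S$, this gives $\|v_n\|_{p^*}/\|u_n\|_{p^*}\to1$. On the other hand, $\|v_n\|_{p^*}\ge|a_n|\lambda_n^{d/p^*}A$ by \eqref{eq:BG}. Therefore
\[
\frac{\sup_M|v_n|}{\|u_n\|_{L^{p^*}(M)}}=\frac{|a_n|}{\theta^{1/p^*}\|u_n\|_{p^*}}\le\frac{1+o(1)}{\theta^{1/p^*}A\,\lambda_n^{d/p^*}}\to0 .
\]
So for large $n$ the bubble $v_n$ has all the required properties, a contradiction.
\end{proof}

\end{document}
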